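\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\MG}{\mathrm{MenuGap}}
\newcommand{\SG}{\mathrm{ShellGap}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cav}{\mathrm{cav}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp Converses for Infinite Separations\\ Between Simple and Optimal Mechanisms}
\author{Claude}
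\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $k$ items and faces one additive buyer with a correlated prior $\D$. Hart and Nisan turn any sequence of vectors with large MenuGap into a prior whose optimal revenue far exceeds its bundling revenue. Psomas, Schvartzman and Weinberg proved a converse: the support of every prior contains a sequence whose MenuGap is at least $1/9$ of the ratio of these revenues.

We replace $1/9$ by the optimal constant $1$. The constant is approached by sequences chosen without reference to any mechanism: the records of $m$ independent streams of samples, sorted by bundle value, achieve $m/(m+1)$ in expectation, and this is tight. We also answer a question of those authors by showing that MenuGap is finite exactly when some bounded martingale visits the $i$-th direction at time $i$ with probability bounded away from zero.

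Finally, we make the converse two-sided for two items. The MenuGap of $\D$ itself, with valuations weighted by probability and ordered by the scale of their bundle value, equals the optimal revenue up to absolute constants. This yields an explicit necessary and sufficient condition for an infinite separation. For more items, any such constants must grow with $k$.
\end{abstract}

\section{Introduction}

A seller offers $k$ items to one additive buyer and knows only the distribution $\D$ of the buyer's values. With one item, a posted price is optimal~\cite{Mye}. With several independent items, simple mechanisms earn a constant fraction of the optimum~\cite{BILW}. With correlated items they need not: the optimal revenue $\Rev(\D)$ can be infinite while the revenue $\BRev(\D)$ from pricing the grand bundle is finite~\cite{BCKW,HN}, already for $k=2$. We call this an \emph{infinite separation}.

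Hart and Nisan~\cite{HN} build such distributions from sequences $X$ on which a geometric quantity, $\MG(X)$, is large. The main theorem of Psomas, Schvartzman and Weinberg~\cite{PSW} goes the other way. It finds, in the support of any $\D$, a sequence with $\MG(X)\ge\Rev(\D)/(9\,\BRev(\D))$.

That theorem leaves three things to be desired. It loses a factor of $9$, and it needs a near-optimal mechanism to choose and order the sequence. Its conclusion is hard to interpret, and~\cite{PSW} ask for a simpler description of the sequences with infinite MenuGap. Lastly, its condition is necessary for an infinite separation but far from sufficient. We settle the first two points for every $k$ (Theorems~\ref{thm:one} and~\ref{thm:mart}). We settle the third for two items (Theorem~\ref{thm:two}), and we determine the worst-case loss when the number of items is unrestricted (Proposition~\ref{prop:many}).

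Section~\ref{sec:prelim} gives definitions, and Section~\ref{sec:results} states the results and discusses earlier work. The proofs follow.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\D$ is a Borel distribution on $\R^k_{\ge0}$ and $\norm{\cdot}$ is the $\ell_1$ norm. We write $z^+$ for the coordinatewise positive part of $z$, and $\hat x:=x/\norm x$ for the \emph{direction} of $x\ne0$. Directions lie in the simplex $\Delta:=\{x\ge0:\norm x=1\}$.

A \emph{mechanism} is a measurable pair $q:\R^k_{\ge0}\to[0,1]^k$, $p:\R^k_{\ge0}\to\R_{\ge0}$ such that
\[
v\cdot q(v)-p(v)\ \ge\ \max\{0,\ v\cdot q(z)-p(z)\}\qquad\text{for all }v,z.
\]
Requiring nonnegative payments loses no revenue~\cite{HN}. A compact menu of options $(q,p)$ containing $(0,0)$ defines a mechanism under any measurable tie-breaking. We set $\Rev(\D):=\sup\E[p(v)]$, over all mechanisms, and $\BRev(\D):=\sup_r r\Pr[\norm v\ge r]$.

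\subsection*{Brief Overview of \cite{HN} and \cite{PSW}}

\begin{definition}[\cite{HN,PSW}]
Let $X=(x_i)_{i\ge1}$ be a finite or infinite sequence of nonzero points of $\R^k_{\ge0}$, with repetitions allowed. For $Q=(q_i)_{i\ge0}$ in $[0,1]^k$ with $q_0=0$, let $\gap_i:=\min_{j<i}x_i\cdot(q_i-q_j)$. Then
\[
\MG(X):=\sup_Q\sum_i\frac{\gap_i^+}{\norm{x_i}}.
\]
\end{definition}

The original definition has no positive parts, but its value is the same. If $\gap_i<0$, replacing $q_i$ by the earlier vector that $x_i$ values most makes this gap zero and lowers no later gap. With $h_i(z):=\max_{j\le i}q_j\cdot z$, the $i$-th summand is $h_i(\hat x_i)-h_{i-1}(\hat x_i)$.

\begin{observation}\label{obs:basic}
(i) Deleting points does not increase MenuGap. (ii) If $X$ is split into two subsequences, $\MG(X)$ is at most the sum of their MenuGaps. (iii) $\MG(X)$ is the supremum of the MenuGaps of its finite prefixes, each a continuous function of the directions. (iv) Replacing a run of consecutive parallel points by one of them does not change MenuGap, and a single point has MenuGap $1$.
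\end{observation}

\begin{proof}
For (i), assign the vector $0$ to the deleted points. For (ii), restricting $Q$ to a subsequence lowers no gap. For (iii), the summands are nonnegative, and on a prefix we maximize a continuous function over a compact set. For (iv), the summands of a run telescope, so it suffices to keep the vector of the run that its direction values most.
\end{proof}

The two results that we start from are the following. Our proofs use neither.

\begin{theorem}[\cite{HN}, Proposition 7.1]\label{thm:HN}
For every $X$ and every $\rho<\MG(X)$, some distribution on multiples of the points of $X$ has $\Rev(\D)/\BRev(\D)>\rho$.
\end{theorem}

\begin{theorem}[\cite{PSW}]\label{thm:PSW}
The support of every $\D$ contains a sequence $X$ with $\MG(X)\ge\Rev(\D)/(9\,\BRev(\D))$.
\end{theorem}

\section{Our Results}\label{sec:results}

Call $X$ \emph{sorted} if $\norm{x_1}\le\norm{x_2}\le\cdots$. In an infinite stream of independent samples from $\D$, a \emph{record} is a nonzero sample whose norm exceeds all earlier norms. Let $X^{(m)}$ list the records of $m$ independent streams in sorted order.\footnote{This is almost surely a sequence. If the essential supremum of $\norm v$ is an atom, each stream has finitely many records. Otherwise the record norms of each stream increase to that supremum without reaching it.} Our first result is the optimal form of Theorem~\ref{thm:PSW}.

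\begin{theorem}\label{thm:one}
Let $0<\BRev(\D)<\infty$.
\begin{enumerate}
\item[(a)] The support of $\D$ contains a sequence $X$ with
\[
\MG(X)\ \ge\ \frac{\Rev(\D)}{\BRev(\D)}.
\]
Every number below this ratio is exceeded by the MenuGap of a finite sorted sequence in the support.
\item[(b)] For every $m\ge1$,
\[
\E\big[\MG(X^{(m)})\big]\ \ge\ \frac{m}{m+1}\cdot\frac{\Rev(\D)}{\BRev(\D)},
\]
and no constant larger than $m/(m+1)$ is valid for all $k$.
\item[(c)] If $\Rev(\D)=\infty$, then $\MG(X^{(1)})=\infty$ almost surely.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:HN} and~\ref{thm:one} match on every sequence. For nonempty $X$ and $\beta>1$, let $\D_{X,\beta}$ be the distribution on $\{0\}\cup\{\beta^i\hat x_i\}$ with $\Pr[\norm v\ge\beta^i]=\beta^{-i}$ for each index $i$ of $X$. Its bundling revenue is $1$.

\begin{proposition}\label{prop:match}
$(1-1/\beta)^2\,\MG(X)\le\Rev(\D_{X,\beta})\le\MG(X)$.
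\end{proposition}

\begin{observation}\label{obs:cycle}
A sequence with $n$ distinct directions has MenuGap at most $n$, with equality if it cycles through them forever.
\end{observation}

Both are proved in Appendix~\ref{app:tight}. Together they give, for every $n$, two-item distributions whose revenue ratio is arbitrarily close to $n$ and whose supports contain no sequence with MenuGap above $n$. So the constant $1$ in Theorem~\ref{thm:one}(a) is optimal, even for two items and large ratios.

Our second result answers the question in the conclusion of~\cite{PSW}. For nonempty $X$, let
\[
\Hit(X):=\sup_M\ \inf_i\ \Pr[M_i=\hat x_i],
\]
where $M$ ranges over martingales in $\R^k$ with $\norm{M_i}\le3$.

\begin{theorem}\label{thm:mart}
For every $k$ and every nonempty $X$,
\[
\frac1{6\,\Hit(X)}\ \le\ \MG(X)\ \le\ \frac3{\Hit(X)}.
\]
Moreover, $\MG(X)<\infty$ if and only if some bounded martingale has $\inf_i\Pr[M_i=\hat x_i]>0$.
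\end{theorem}

For example, if this infimum is $c>0$, every limit point of $(\hat x_i)$ is an atom of $\lim_i M_i$ of mass at least $c$. Hence every sequence with infinitely many limit directions has infinite MenuGap. This includes the layered sequence constructed in~\cite{PSW}.

The example also shows how far the condition of Theorem~\ref{thm:PSW} is from being sufficient: the support of the uniform distribution on $[0,1]^2$ contains a sequence with infinite MenuGap. A two-sided statement has to see probabilities. We therefore weight valuations by $\D$, and we fix their order in advance.

\begin{definition}
The \emph{shell} of $v\ne0$ is $J(v):=\lfloor\log_2\norm v\rfloor$. A \emph{chain} is a family $(Q_j)_{j\in\mathbb Z}$ of compact sets with $0\in Q_{j-1}\subseteq Q_j\subseteq[0,1]^k$. Given a chain, let $h_j(z):=\max_{q\in Q_j}q\cdot z$ and $g_j:=h_j-h_{j-1}$. Define
\[
\SG(\D):=\sup_{\text{chains}}\ \E\big[g_{J(v)}(v)\big],
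\]
where $v=0$ contributes zero.
\end{definition}

This extends MenuGap from sequences to distributions: if $\D$ puts mass $2^{-i}$ on $2^i\hat x_i$ and any remaining mass on $0$, then $\SG(\D)=\MG(X)$.

\begin{theorem}\label{thm:two}
For every distribution $\D$ over two items,
\[
\tfrac18\,\Rev(\D)\ \le\ \SG(\D)\ \le\ 1600\,\Rev(\D).
\]
The first inequality holds for any number of items.
\end{theorem}

We have not optimized these two constants. For two items, the supremum over chains can also be replaced by a one-dimensional recursion. On $I:=[-1,2]$, let $\cav$ denote the least concave majorant, and define
\[
U_j(y):=\E\big[\,|(1-y)v_1-yv_2|\cdot\one\{J(v)=j\}\big].
\]
Given $n$, start from $V_n:=0$ and compute $V_{j-1}:=\cav(V_j+U_j)-U_j$ for $j=n,n-1,\dots,-n$. Let $W(\D)$ be the supremum over $n$ of the resulting number $V_{-n-1}(1/2)$.

\begin{corollary}\label{cor:explicit}
For two items, $W(\D)/4000\le\Rev(\D)\le16\,W(\D)$. Thus $\D$ exhibits an infinite separation if and only if $\BRev(\D)<\infty$ and $W(\D)=\infty$.
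\end{corollary}

The proof is in Appendix~\ref{app:explicit}. One would like Theorem~\ref{thm:two} to hold with absolute constants for all $k$. Appendix~\ref{app:many} shows that it does not, and finds the correct loss in terms of the number of shells.

\begin{proposition}\label{prop:many}
For any $k$, if the nonzero valuations of $\D$ lie in $n$ shells, then $\SG(\D)\le(2\lceil\log_2n\rceil+3)\Rev(\D)$. If $n\ge2$ is a power of two, some such $\D$ over $n+1$ items has $\SG(\D)\ge\frac18(\log_2n)\Rev(\D)>0$.
\end{proposition}

\subsection*{Additional Related Work}

Assadi, Kher, Li and Schvartzman~\cite{AKLS} extend Theorem~\ref{thm:PSW} to monotone valuations and to buyers who may purchase $b$ options, with a loss of $9b$. We know of no earlier improvement of the factor $9$. Our integration over price levels in Lemma~\ref{lem:levels} is taken from Hart and Nisan's formula for the best ratio to bundling that a fixed mechanism can achieve~\cite[Section 5]{HN}. Representing a price level by a valuation of least norm is also a step in~\cite{PSW}.

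The dual solutions in Sections~\ref{sec:mart} and~\ref{sec:two} are variants of the flows of Cai, Devanur and Weinberg~\cite{CDW}. Mean-preserving spreads already appear in the duality of Daskalakis, Deckelbaum and Tzamos~\cite{DDT}, and in its weak transport form~\cite{BP}. Duality alone does not give Theorem~\ref{thm:two}, because a dual flow need not respect the order of the shells. The new ingredient that handles this is Lemma~\ref{lem:rare}. Corollary~\ref{cor:explicit} uses two classical tools, one-dimensional potentials~\cite{CW} and concavification by splitting~\cite{AM}.

\section{A Lossless Converse: Sampled Records Suffice}\label{sec:one}

This section proves Theorem~\ref{thm:one}. We first bound the MenuGap of a sorted sequence by how early it reaches each price level. We then show that records reach every set about as early as its probability requires.

\subsection{From Price Levels to MenuGap}

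\begin{lemma}\label{lem:levels}
Let $X$ be sorted and let $(q,p)$ be a mechanism. Put $r(t):=\min\{\norm{x_i}:p(x_i)>t\}$, with $\min\emptyset=\infty$. Then $\MG(X)\ge\int_0^\infty dt/r(t)$.
\end{lemma}

\begin{proof}
Take $q_i:=q(x_i)$, and let $t_i:=\max\{0,p(x_1),\dots,p(x_i)\}$. The incentive and participation constraints of $x_i$ give $\gap_i\ge p(x_i)-t_{i-1}$, so $\gap_i^+\ge t_i-t_{i-1}$. For $t\in[t_{i-1},t_i)$, the first point that pays more than $t$ is $x_i$, so $r(t)=\norm{x_i}$. For $t\ge\sup_it_i$ we have $r(t)=\infty$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Where Records First Enter a Set}

Let $\sigma(r):=\Pr[\norm v\ge r]$, with $\sigma(\infty)=0$.

\begin{lemma}\label{lem:records}
Let $A$ be a Borel set with $0\notin A$, and let $R$ be the least norm of a point of $X^{(m)}$ in $A$. Then $\E[\sigma(R)]\ge\frac m{m+1}\D(A)$.
\end{lemma}

\begin{proof}
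Let $R_a$ be the least norm of a record of stream $a$ in $A$, so that $R=\min_aR_a$. We claim that for every bounded Borel $\varphi\ge0$,
\begin{equation}\label{eq:record}
\E[\sigma(R_1)\varphi(R_1)]=\int_A\varphi(\norm v)\Pr[R_1\ge\norm v]\,d\D(v).
\end{equation}
Let $G_n(r)$ be the event that the first $n-1$ samples of stream $1$ have norm below $r$ and include no record in $A$. An $n$-th sample $v\in A$ is the first record in $A$ exactly when $G_n(\norm v)$ holds. So the left side of~\eqref{eq:record} equals
\[
\int_A\varphi(\norm v)\sum_{n\ge1}\sigma(\norm v)\Pr[G_n(\norm v)]\,d\D(v).
\]
Now $\sigma(r)\Pr[G_n(r)]$ is the probability that sample $n$ is the first of norm at least $r$ and that no earlier record lies in $A$. If $\sigma(r)>0$, such a sample exists almost surely, and the records before it are exactly those of norm below $r$. The sum over $n$ is then $\Pr[R_1\ge r]$. Since $\sigma(\norm v)>0$ for almost every $v$, this proves~\eqref{eq:record}.

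Draw $v\sim\D$ independently of the streams, and take $\varphi(r):=\Pr[R_1>r]^{m-1}$. Then
\begin{align*}
\Pr[v\in A,\ \norm v<R]&=\int_A\Pr[R_1>\norm v]^m\,d\D(v)\\
&\le\E\big[\sigma(R_1)\,\one\{R_1<R_a\text{ for all }a>1\}\big]\\
&\le\E[\sigma(R)]/m.
\end{align*}
The second line is~\eqref{eq:record} together with independence. The third holds because the streams are symmetric and at most one of them attains a strict minimum. Adding $\Pr[\norm v\ge R]=\E[\sigma(R)]$ gives $\D(A)\le(1+1/m)\E[\sigma(R)]$.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We begin with (b). Fix a mechanism and define $r(t)$ from $X^{(m)}$ as in Lemma~\ref{lem:levels}. Then
\[
\E[\MG(X^{(m)})]\ge\int_0^\infty\E\frac1{r(t)}\,dt
\ge\int_0^\infty\frac{\E[\sigma(r(t))]}{\BRev(\D)}\,dt
\ge\frac m{m+1}\int_0^\infty\frac{\Pr[p(v)>t]}{\BRev(\D)}\,dt.
\]
The three steps use Lemma~\ref{lem:levels}, the bound $r\sigma(r)\le\BRev(\D)$, and Lemma~\ref{lem:records} with $A=\{p>t\}$. The last integral is $\E[p(v)]/\BRev(\D)$, and we take the supremum over mechanisms. Tightness is shown in Appendix~\ref{app:tight}.

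For (a), let $\rho<\Rev(\D)/\BRev(\D)$. For large $m$, part (b) gives $\MG(X^{(m)})>\rho$ with positive probability. Samples lie in the support almost surely, so a finite prefix of some outcome is the required sorted sequence. Now concatenate such sequences as $\rho$ increases to the ratio, and apply Observation~\ref{obs:basic}(i).

For (c) we use a standard restarting argument. Let $Y:=\MG(X^{(1)})$, and suppose that $\theta:=\Pr[Y>a]<1$ for some finite $a\ge0$. If $Y>a$, stop at the first sample at which the records seen so far have MenuGap above $a$. By Observation~\ref{obs:basic}, this happens in finite time, and their MenuGap is then at most $a+1$. All later records are also records of the fresh stream that begins with the next sample. Parts (i) and (ii) of the observation therefore give
\[
\Pr[Y>a+1+b]\le\theta\Pr[Y>b]\qquad\text{for all }b\ge0.
\]
Hence $\E[Y]<\infty$, and (b) implies $\Rev(\D)<\infty$.
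\end{proof}

\section{MenuGap Without Menus: A Martingale Criterion}\label{sec:mart}

This section proves Theorem~\ref{thm:mart}. We first turn a flow of small cost into a bounded martingale, in a form that Section~\ref{sec:two} will use again.

\subsection{From Flows to Martingales}

\begin{lemma}\label{lem:flow}
Let $S$ be a nonempty finite set of states, with positions $x_a\in\Delta$ and weights $w_a>0$. Let $K$ be a nonnegative $S\times S$ matrix whose powers tend to zero, with $\sum_aw_aK(a,c)\le w_c$ for all $c$. Put
\[
y_a:=\sum_cK(a,c)x_c,\qquad\Gamma:=\sum_aw_a\norm{(x_a-y_a)^+}.
\]
There is a Markov chain on $S$ and finitely many further, absorbing, states such that:
\begin{enumerate}
\item[(i)] the absorbing states have positions of coordinate sum $1$ and norm at most $3$, and the position of the Markov chain is a martingale;
\item[(ii)] for $a,c\in S$, the transition probability from $a$ to $c$ is at most $K(a,c)$;
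\item[(iii)] for some $0<B\le6\Gamma$, the expected number of visits to each $a\in S$ is $w_a/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_a:=\norm{x_a-y_a}$. The vector $\sum_aw_a(x_a-y_a)=\sum_c\big(w_c-\sum_aw_aK(a,c)\big)x_c$ is nonnegative. So the negative parts of its summands weigh no more than the positive parts, and $\sum_aw_ad_a\le2\Gamma$. The row sum $\Lambda_a:=\sum_cK(a,c)$ equals $\norm{y_a}$, so $|\Lambda_a-1|\le d_a$.

From $a$, move to $c\in S$ with probability $P(a,c):=K(a,c)/(1+2d_a)$. The remaining probability is
\[
\alpha_a=\frac{1+2d_a-\Lambda_a}{1+2d_a},\qquad\text{where }\ d_a\le1+2d_a-\Lambda_a\le3d_a.
\]
If $d_a=0$, nothing remains. Otherwise, with probability $\alpha_a$, move to an absorbing state at
\[
z_a:=\frac{x_a-y_a+2d_ax_a}{1+2d_a-\Lambda_a}.
\]
This point has coordinate sum $1$ and norm at most $3d_a/d_a=3$. The expected next position is $y_a/(1+2d_a)+\alpha_az_a=x_a$. This proves (i) and (ii).

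The row vector $b:=w-wP$ is nonnegative, and $w=\sum_{i\ge0}bP^i$ because $P^i\to0$. Its total mass $B$ is therefore positive, and $B=\sum_aw_a\alpha_a\le3\sum_aw_ad_a\le6\Gamma$. Starting from the distribution $b/B$ gives (iii).
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Let $M$ be a martingale with $\norm{M_i}\le C$ and $\Pr[M_i=\hat x_i]\ge c>0$ for all $i$, and put $M_0:=\E[M_1]$. For any $Q$, the functions $h_i$ are convex on $\R^k$ and increase with $i$. By Jensen's inequality,
\[
c\,(h_i-h_{i-1})(\hat x_i)\le\E[(h_i-h_{i-1})(M_i)]\le\E[h_i(M_i)]-\E[h_{i-1}(M_{i-1})].
\]
The right side telescopes to at most $C$, so $\MG(X)\le C/c$.

It remains to show that $\Hit(X)\ge1/(6\,\MG(X))$ when MenuGap is finite. Suppose first that $X$ has $N<\infty$ points. Let $(\lambda_{ij})_{0\le j<i}$ range over probability vectors, one for each $i$. By the minimax theorem,
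\[
\MG(X)\ge\max_Q\min_\lambda\sum_{j<i}\lambda_{ij}\,\hat x_i\cdot(q_i-q_j)
=\min_\lambda\sum_{j=1}^N\Big\lVert\Big(\hat x_j-\sum_{i>j}\lambda_{ij}\hat x_i\Big)^+\Big\rVert.
\]
Take a minimizer $\lambda$. Apply Lemma~\ref{lem:flow} to $S=\{1,\dots,N\}$ with positions $\hat x_i$, unit weights, and $K(j,i)=\lambda_{ij}$ for $j<i$ (zero otherwise). The Markov chain moves strictly upward in $S$, so it visits each $i$ with probability $1/B\ge1/(6\,\MG(X))$. Let $M_i$ be its position at the first time that it is absorbed or in a state at least $i$. By optional stopping, $M$ is the required martingale.

For infinite $X$, take these martingales for all prefixes and extend each to be constant after its last step. Their laws on the compact space $\{z:\norm z\le3\}^{\mathbb N}$ have a weakly convergent subsequence. The identities $\E[\varphi(M_1,\dots,M_i)(M_{i+1}-M_i)]=0$, for continuous $\varphi$, pass to the limit, so the limit is a martingale. The lower bound on the probability of the closed event $\{M_i=\hat x_i\}$ also passes to the limit.
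\end{proof}

\section{A Two-Sided Converse: ShellGap Captures Revenue for Two Items}\label{sec:two}

This section proves Theorem~\ref{thm:two}. The lower bound on ShellGap is a direct construction. For the upper bound, duality gives a martingale of directions that passes through the valuations of $\D$. If it crossed the shells in increasing order, the gaps would telescope as in Section~\ref{sec:mart}. It may instead linger or fall back, but long delays and deep falls are exponentially unlikely. The main step is to show that, on a line, unlikely events collect little gap.

\subsection{Lower Bounding ShellGap}

\begin{proposition}\label{prop:lower}
For every $k$, $\Rev(\D)\le8\,\SG(\D)$.
\end{proposition}

\begin{proof}
Fix a mechanism. Let $Q_j$ be the closure of the set consisting of $0$ and the vectors
\[
\tfrac12\Big(q(z)+\big(1-2^{-i-2}p(z)\big)(1,\dots,1)\Big)\qquad\text{with }i\le j\text{ and }p(z)\le2^{i+2}.
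\]
These sets form a chain. Fix $v\ne0$, and let $\varphi(s):=\sup_z\{q(z)\cdot v-s\,p(z)\}$ for $s>0$. This function is convex, and it is nonnegative because $p(0)=0$. We have
\[
2h_j(v)=\norm v+\varphi(2^{-j-2}\norm v).
\]
Indeed, $i=j$ is the best choice of $i$, and any $z$ with $p(z)>2^{j+2}$ gives a negative term in the supremum defining $\varphi$.

Put $s:=2^{-J(v)-2}\norm v\in[1/4,1/2)$. The supremum defining $\varphi(1)$ is attained at $z=v$, so $-p(v)$ is a subgradient of $\varphi$ at $1$. Since $2s<1$, convexity gives
\[
2g_{J(v)}(v)=\varphi(s)-\varphi(2s)\ge s\,p(v)\ge p(v)/4.
\]
Take expectations.
\end{proof}

\subsection{Unlikely Events Collect Little Gap}

\begin{lemma}\label{lem:rare}
Let $(M_j,\F_j)_{j=0}^N$ be a martingale in $I=[-1,2]$. Let $F_0\le\dots\le F_N$ be deterministic, convex, $1$-Lipschitz functions from $I$ to $[0,2]$, and put $G_j:=F_j-F_{j-1}$. If the events $E_j\in\F_j$ satisfy $\Pr[E_j\mid\F_{j-1}]\le\eta\le1$, then
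\[
\sum_{j=1}^N\E\big[G_j(M_j)\one_{E_j}\big]\le11\sqrt\eta.
\]
\end{lemma}

Write $\pi_j:=\Pr[E_j\mid\F_{j-1}]$ and $\Psi_j(z):=\E[(\one_{E_j}-\pi_j)\one\{M_j>z\}]$. We need two energy estimates, one for the functions and one for the martingale.

\begin{claim}\label{cl:F}
$\sum_j\int_I(G_j')^2\le11$.
\end{claim}

\begin{proof}
Almost everywhere, $(G_j')^2=(F_{j-1}')^2-(F_j')^2+2F_j'G_j'$. The function $F_j'$ is nondecreasing with $|F_j'|\le1$, and $G_j\ge0$. Integration by parts therefore gives $\int_IF_j'G_j'\le G_j(-1)+G_j(2)$. After summing over $j$, all terms telescope, and the total is at most $3+2(2+2)$.
\end{proof}

\begin{claim}\label{cl:M}
$\sum_j\int_I\Psi_j^2\le6\eta$.
\end{claim}

\begin{proof}
Fix $j$ and $z$, and let $P:=\Pr[M_j>z\mid\F_{j-1}]$. The conditional covariance of $\one_{E_j}$ and $\one\{M_j>z\}$ has absolute value at most $\min\{\eta,P,1-P\}$. Hence $|\Psi_j(z)|\le a+b$, where
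\[
a:=\E\big[\min\{\eta,P\}\,\one\{P\le\tfrac12\}\big],\qquad b:=\E\big[\min\{\eta,1-P\}\,\one\{P>\tfrac12\}\big].
\]
Take an independent copy of the martingale and its filtration, marked by tildes. Put
\[
\omega_j(z):=\min\{P(1-\tilde P),\ \tilde P(1-P)\}.
\]
If $P,\tilde P\le\frac12$, then $\min\{\eta,P\}\min\{\eta,\tilde P\}\le\eta\min\{P,\tilde P\}\le2\eta\,\omega_j(z)$. If $P,\tilde P>\frac12$, the same bound holds for $1-P$ and $1-\tilde P$. These two events are disjoint, so independence gives $a^2+b^2\le2\eta\,\E[\omega_j(z)]$. Therefore
\begin{equation}\label{eq:psi}
\Psi_j(z)^2\le4\eta\,\E[\omega_j(z)].
\end{equation}

Let $Z_j:=M_j-\tilde M_j$, and condition on both $\F_{j-1}$ and $\tilde\F_{j-1}$. Then $A_+:=\int_IP(1-\tilde P)\,dz$ and $A_-:=\int_I\tilde P(1-P)\,dz$ are the conditional means of the positive and negative parts of $Z_j$. In particular $A_+-A_-=Z_{j-1}$. Since $2\min\{A_+,A_-\}=A_++A_--|A_+-A_-|$, we get
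\[
2\,\E\int_I\omega_j(z)\,dz\le\E|Z_j|-\E|Z_{j-1}|.
\]
The right side sums over $j$ to at most $3$. Combine this with~\eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Writing $G_j(M_j)=G_j(-1)+\int_IG_j'(z)\one\{M_j>z\}\,dz$ gives
\[
\E[G_j(M_j)\one_{E_j}]=\E[\pi_jG_j(M_j)]+\int_IG_j'\Psi_j.
\]
By Jensen's inequality, $\E[G_j(M_j)]\le\E[F_j(M_j)]-\E[F_{j-1}(M_{j-1})]$, so the first terms sum to at most $2\eta$. By Cauchy--Schwarz and Claims~\ref{cl:F} and~\ref{cl:M}, the second terms sum to at most $\sqrt{66\eta}$. Finally, $2+\sqrt{66}<11$.
\end{proof}

\subsection{A Martingale Through the Valuations via Duality}

Assume $\Rev(\D)<\infty$. Fix $\delta>0$ and an integer $n$ with $\Pr[v\ne0,\ |J(v)|\le n]>0$. (If no such $n$ exists, there is nothing to prove.) When $|J(v)|\le n$, round $\hat v$ to a point $x$ of a finite grid in $\Delta$, fine enough that $v^\flat:=2^{J(v)}x$ is within $\delta$ of $2^{J(v)}\hat v$. In all other cases set $v^\flat:=0$. Let $v_a=2^{j_a}x_a$, for $a\in S$, be the nonzero values that $v^\flat$ takes with positive probability, and let $f_a$ be these probabilities.

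\begin{claim}\label{cl:dual}
There are $\lambda_{ab}\ge0$, for $a\in S$ and $b\in S\cup\{0\}$, with $\sum_b\lambda_{ab}=2f_a$ and $\sum_c\lambda_{ca}\le f_a$ for all $a\in S$, such that
\[
\Gamma:=\sum_{a\in S}\Big\lVert\Big(2f_av_a-\sum_c\lambda_{ca}v_c\Big)^+\Big\rVert\le2\,\Rev(\D)+4\delta.
\]
\end{claim}

\begin{proof}
The constraints define a nonempty compact polytope. With $q_0=0$, the quantity $\Gamma$ is the maximum of $\sum_{a,b}\lambda_{ab}\,v_a\cdot(q_a-q_b)$ over vectors $q_a\in[0,1]^k$. By the minimax theorem, it suffices to fix these vectors and bound the minimum of this sum over $\lambda$.

By linear programming duality, that minimum equals $\sum_af_a(2\gamma_a-p_a)$ for some numbers $\gamma_a\in\R$ and $p_a\ge0$ that satisfy, with $p_0=0$,
\[
\gamma_a-p_b\le v_a\cdot(q_a-q_b)\qquad(a\in S,\ b\in S\cup\{0\}).
\]
Let $(q,p)$ be a mechanism with menu $\{(q_b,p_b)\}$, and let $u(z):=\max_b\{z\cdot q_b-p_b\}$. The constraints say that $\gamma_a\le v_a\cdot q_a-u(v_a)$. Hence $2\gamma_a-p_a\le\psi(v_a)$, where $\psi(z):=u(2z)-2u(z)$. As $\psi(0)=0$, the minimum is at most $\E[\psi(v^\flat)]$.

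The function $\psi$ is $4$-Lipschitz. Also $\psi(z)\le p(2z)$, because $z$ may buy the option chosen by $2z$. Payments are nondecreasing along rays: for $t>1$ and $d:=z\cdot(q(tz)-q(z))$, the incentive constraints give $d\le p(tz)-p(z)\le td$, which forces $d\ge0$. These three facts give $\psi(v^\flat)\le p(2v)+4\delta$. Finally, $v\mapsto(q(2v),p(2v)/2)$ is a mechanism, so $\E[p(2v)]\le2\,\Rev(\D)$.
\end{proof}

Set $w_a:=2f_a2^{j_a}$ and $K(a,c):=\lambda_{ca}2^{j_c}/w_a$. The constraints on $\lambda$ give
\[
\sum_aw_aK(a,c)\le w_c,\qquad\sum_cK(a,c)\,2^{-j_c}\le\tfrac12\,2^{-j_a}.
\]
The second inequality implies that the powers of $K$ tend to zero. So Lemma~\ref{lem:flow} applies, with the $\Gamma$ of Claim~\ref{cl:dual}.

Let $Y_i$ be the position of the resulting Markov chain at time $i\ge0$, and let $\mathcal H_i$ be its history. Put $J_i:=j_a$ when it is in state $a\in S$, and $J_i:=\infty$ from its absorption time $T$ on. By part (iii) of the lemma, $T$ is almost surely finite. By part (ii),
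\begin{equation}\label{eq:drift}
\E[2^{-J_{i+1}}\mid\mathcal H_i]\le\tfrac12\,2^{-J_i}.
\end{equation}

\subsection{Wrapping Up}

Now let $k=2$, and fix a chain $(Q_j)$.

\begin{claim}\label{cl:total}
$\E\sum_{i<T}g_{J_i}(Y_i)\le130$.
\end{claim}

\begin{proof}
Let $\tau_j:=\min\{i:J_i\ge j\}$, so that $\tau_{-n}=0$ and $\tau_{n+1}=T$. Each time $i<T$ lies in exactly one interval $[\tau_j,\tau_{j+1})$. We give it the \emph{delay} $i-\tau_j\ge0$ and the \emph{depth} $j-J_i\ge0$.

Fix a delay $s$ and a depth $L$. For $-n\le j\le n$, define
\[
\rho_j:=\min\{\tau_j+s,\ \tau_{j+1}\},\qquad E_j:=\{J_{\rho_j}=j-L\},
\]
and put $\rho_{-n-1}:=0$. On $E_j$ we have $\rho_j=\tau_j+s<\tau_{j+1}$. So the times with delay $s$ and depth $L$ contribute exactly $\sum_jg_{j-L}(Y_{\rho_j})\one_{E_j}$. By Markov's inequality, by~\eqref{eq:drift}, and because $J_{\tau_j}\ge j$,
\[
\Pr[E_j\mid\mathcal H_{\tau_j}]\le2^{j-L}\,\E[2^{-J_{\tau_j+s}}\mid\mathcal H_{\tau_j}]\le2^{-s-L}.
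\]
The same bound holds given $\mathcal H_{\rho_{j-1}}$, since $\rho_{j-1}\le\tau_j$.

Positions have coordinate sum $1$ and norm at most $3$, so $Y_{\rho_j}=(M_j,1-M_j)$ with $M_j\in I$. By optional stopping, $(M_j,\mathcal H_{\rho_j})$ is a martingale. The functions $F_j(t):=h_{j-L}(t,1-t)$ are convex, $1$-Lipschitz and nondecreasing in $j$, and they map $I$ into $[0,2]$. Lemma~\ref{lem:rare} bounds the expected contribution of $(s,L)$ by $11\cdot2^{-(s+L)/2}$. The sum over $s,L\ge0$ is $11/(1-2^{-1/2})^2<130$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first inequality is Proposition~\ref{prop:lower}. For the second,
\begin{align*}
\E\big[g_{J(v)}(v)\,\one\{|J(v)|\le n\}\big]
&\le\sum_aw_a\,g_{j_a}(x_a)+4\delta\\
&=B\cdot\E\sum_{i<T}g_{J_i}(Y_i)+4\delta\\
&\le6\,(2\,\Rev(\D)+4\delta)\cdot130+4\delta.
\end{align*}
The first line holds because $\norm v<2\cdot2^{J(v)}$ and each $g_j$ is nonnegative, homogeneous and $2$-Lipschitz. The second is Lemma~\ref{lem:flow}(iii). The third uses $B\le6\Gamma$ with Claims~\ref{cl:dual} and~\ref{cl:total}. Let $\delta\to0$, then let $n\to\infty$, and take the supremum over chains. This gives $\SG(\D)\le1560\,\Rev(\D)$.
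\end{proof}

\section{Conclusion}

The converse to the Hart--Nisan construction holds with no loss, and sampled records witness it (Theorem~\ref{thm:one}). The sequences that drive the construction are those that no bounded martingale can follow with probability bounded away from zero (Theorem~\ref{thm:mart}). For two items, the same geometry determines the optimal revenue of every prior up to absolute constants (Theorem~\ref{thm:two}).

We have not determined whether $\SG(\D)\le C_k\Rev(\D)$ for each fixed $k\ge3$. Proposition~\ref{prop:many} shows that $C_k$ would have to be $\Omega(\log k)$. Our proof uses $k=2$ only through Lemma~\ref{lem:rare}, and a version of that lemma in $\R^{k-1}$ with any positive power of $\eta$ would suffice.

\appendix

\section{The Constants in Theorem~\ref{thm:one} Are Optimal}\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
A sorted sequence in the support of $\D_{X,\beta}$ has the directions of a subsequence of $X$, up to consecutive repetitions. The upper bound thus follows from Theorem~\ref{thm:one}(a) and Observation~\ref{obs:basic}.

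For the lower bound, fix $Q$ and a finite prefix of $X$. Put $\gamma_i:=\gap_i^+/\norm{x_i}$ and $a_i:=\beta^i\gamma_i$. Call $i$ a \emph{leader} if $a_i>\max\{0,a_1,\dots,a_{i-1}\}$. For each leader $i$, offer $q_i$ at price $(1-\varepsilon)a_i$. The valuation $\beta^i\hat x_i$ strictly prefers this option to every earlier one and to buying nothing, and later options cost more. Its probability is at least $(1-1/\beta)\beta^{-i}$. So the revenue is at least $(1-\varepsilon)(1-1/\beta)\sum_{\text{leaders}}\gamma_i$.

If $\gamma_i>0$ and $j$ is the last leader with $j\le i$, then $a_i\le a_j$, that is, $\gamma_i\le\beta^{j-i}\gamma_j$. Hence $\sum_{\text{leaders}}\gamma_i\ge(1-1/\beta)\sum_i\gamma_i$. Let $\varepsilon\to0$ and take suprema.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:cycle}]
The upper bound follows from Observation~\ref{obs:basic}. For the lower bound, in round $t\le T$ assign to direction $x$ the vector $(1-\varepsilon)\frac tT(1,\dots,1)+\varepsilon x/\norm x_2$. Its advantage for $x$ over $0$, and over earlier vectors assigned to $x$, is at least $(1-\varepsilon)/T$. By Cauchy--Schwarz, its advantage over earlier vectors assigned to other directions is at least a positive constant independent of $T$. For large $T$, the $nT$ normalized gaps therefore sum to at least $(1-\varepsilon)n$.
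\end{proof}

\begin{proof}[Proof that $m/(m+1)$ is optimal]
We first note an upper bound on MenuGap. Let $z_i=c_i\hat x_i$ with $c_i\ge1$, and let $z_0=0$. For any $Q$ and $N$,
\begin{align*}
\sum_{i=1}^N(h_i-h_{i-1})(\hat x_i)&\le h_N(z_N)+\sum_{i=1}^{N-1}\big(h_i(z_i)-h_i(z_{i+1})\big)\\
&\le\norm{z_N}+\sum_{i=1}^{N-1}\norm{(z_i-z_{i+1})^+}=\sum_{i=1}^N\norm{(z_i-z_{i-1})^+}.
\end{align*}

Take items $0,\dots,n$ with unit vectors $e_0,\dots,e_n$. Fix $\varepsilon\in(0,1)$, and let $U$ be uniform on $(0,1]$. In \emph{block} $i\le n$, where $\varepsilon^i<U\le\varepsilon^{i-1}$, put $s:=U/\varepsilon^{i-1}$ and
\[
v:=\big((1-\varepsilon s)e_0+\varepsilon s\,e_i\big)/U.
\]
If $U\le\varepsilon^n$, put $v:=e_0/U$. Then $\norm v=1/U$, so $\BRev(\D)=1$. Throughout block $i$, item $i$ is worth $\varepsilon^{2-i}$. Selling each item $i\ge1$ at that price shows that $\Rev(\D)\ge n\varepsilon(1-\varepsilon)$.

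Apply the upper bound to $X^{(m)}$, scaling each point so that its coordinate $0$ equals $1$. The sequence passes through the blocks in order, and $s$ decreases within each block. Hence $\MG(X^{(m)})\le1+\sum_i\varepsilon s_i/(1-\varepsilon)$, where $s_i$ is the largest $s$ among the records in block $i$ (zero if there are none). In each stream, the first record with $U\le\varepsilon^{i-1}$ has $U/\varepsilon^{i-1}$ uniform on $(0,1]$. So $s_i$ is at most the maximum of $m$ independent uniform variables, and
\[
\frac{\E[\MG(X^{(m)})]}{\Rev(\D)/\BRev(\D)}\le\frac1{n\varepsilon(1-\varepsilon)}+\frac m{(m+1)(1-\varepsilon)^2}.
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:explicit}}\label{app:explicit}

By Theorem~\ref{thm:two}, it suffices to show that $\frac25W(\D)\le\SG(\D)\le2W(\D)$.

For a random variable $\xi\in I$ with mean $1/2$, let $\Pi_\xi(t):=\E|t-\xi|$. We use two standard facts about these potentials (see~\cite{CW}). They are exactly the convex functions on $\R$ that equal $|t-1/2|$ outside $I$; the law of $\xi$ is $\Pi_\xi''/2$. Also, $\Pi_\xi\le\Pi_{\xi'}$ if and only if $\E\varphi(\xi)\le\E\varphi(\xi')$ for all continuous convex $\varphi$ on $I$.

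Fix $n$. To variables $\xi_{-n-1},\dots,\xi_n$ with nondecreasing potentials, assign the \emph{value}
\[
\sum_{j=-n}^n\big(\E U_j(\xi_j)-\E U_j(\xi_{j-1})\big)
=\sum_{j=-n}^n\E_v\Big[\norm v\,(\Pi_{\xi_j}-\Pi_{\xi_{j-1}})\big(v_1/\norm v\big)\,\one\{J(v)=j\}\Big].
\]
We claim that the largest value is $V_{-n-1}(1/2)$. Each $U_j$ is continuous and convex, so each $V_j$ is continuous and concave. Moreover,
\[
\E(V_{j-1}+U_j)(\xi_{j-1})=\E\,\cav(V_j+U_j)(\xi_{j-1})\ge\E\,\cav(V_j+U_j)(\xi_j)\ge\E(V_j+U_j)(\xi_j).
\]
Summing over $j$ bounds the value by $\E V_{-n-1}(\xi_{-n-1})\le V_{-n-1}(1/2)$. To attain this bound, start at $1/2$. At step $j$, split each atom, preserving its mean, between at most two points that realize $\cav(V_j+U_j)$ there.

Given a chain, the functions $\max\{(1+h_j(t,1-t))/2,\ |t-1/2|\}$ are nondecreasing potentials. On $[0,1]$ they equal $(1+h_j(t,1-t))/2$. So the shells $-n,\dots,n$ contribute at most $2V_{-n-1}(1/2)$ to the expected gap, and $\SG(\D)\le2W(\D)$.

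Conversely, given $(\xi_j)$, let
\[
Q_j:=\big\{q\in[0,1]^2:\ q\cdot(t,1-t)\le\tfrac25(1+\Pi_{\xi_j}(t))\text{ for all }t\in[0,1]\big\},
\]
and extend this chain to be constant outside the range of indices. Each $\Pi_{\xi_j}$ is $1$-Lipschitz and takes values in $[0,3/2]$ on $[0,1]$. So the tangents to $\frac25(1+\Pi_{\xi_j})$ at points of $[0,1]$ map $[0,1]$ into $[0,1]$, and each comes from some $q\in Q_j$. Thus $h_j(t,1-t)=\frac25(1+\Pi_{\xi_j}(t))$ on $[0,1]$, and the chain collects $2/5$ of the value. \qed

\section{Proof of Proposition~\ref{prop:many}}\label{app:many}

\emph{Upper bound.} Fix a chain, and write $J=J(v)$ and $\gamma=g_J(v)<2^{J+1}$. Valuations with $\gamma\le2^J/n$ contribute at most $\sum_j2^j\Pr[J=j]/n\le\BRev(\D)\le\Rev(\D)$. Every other valuation belongs to a class $\ell\in\{0,\dots,\lceil\log_2n\rceil\}$, defined by $2^{J-\ell}<\gamma\le2^{J-\ell+1}$.

For a fixed $\ell$ and each occupied shell $j$, offer every vector of $Q_j$ at price $2^{j-\ell}$. A valuation of class $\ell$ can obtain utility $h_J(v)-2^{J-\ell}>h_{J-1}(v)$, which beats every cheaper option. It therefore pays at least $2^{J-\ell}\ge\gamma/2$. So each class contributes at most $2\,\Rev(\D)$.

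\medskip\noindent
\emph{Lower bound.} Let $n=2^N$, take items $0,\dots,n$, and put $y_\ell:=2^{\ell-1}/n$. For $1\le j\le n$ and $1\le\ell\le N$, give probability $2^{-j-\ell}$ to $v_{j\ell}:=2^j(e_0+y_\ell e_j)$, which lies in shell $j$. Put the remaining mass on $0$. Under the chain $Q_j=\{0,e_1,\dots,e_j\}$, each of these $nN$ valuations contributes $1/(2n)$. Hence $\SG(\D)\ge N/2$, and it suffices to show that $\Rev(\D)\le4$.

Fix a mechanism. For $s>0$ and $y\ge0$, define the jointly convex function
\[
\varphi_j(s,y):=\sup_z\{q(z)\cdot(e_0+ye_j)-s\,p(z)\}.
\]
The function $\varphi_j(\cdot,0)$ does not depend on $j$, is nonincreasing, and takes values in $[0,1]$. So the numbers $\theta_j:=\varphi_j(2^{-j-1},0)-\varphi_j(2^{-j},0)$ are nonnegative and sum to at most $1$.

Fix $j$, and put $s:=2^{-j}$ and $d(y):=\varphi_j(s,y)-\varphi_j(s,0)\in[0,y]$. Then
\begin{align*}
\tfrac s4\,p(v_{j\ell})&\le\varphi_j(3s/4,y_\ell)-\varphi_j(s,y_\ell)\\
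&\le\tfrac12\varphi_j(s,2y_\ell)+\tfrac12\varphi_j(s/2,0)-\varphi_j(s,y_\ell)\\
&=\tfrac12d(y_{\ell+1})-d(y_\ell)+\tfrac12\theta_j.
\end{align*}
The first line holds because $z=v_{j\ell}$ attains the supremum at $(s,y_\ell)$, and the second is convexity. Multiply by $2^{-\ell}$ and sum over $\ell$. The terms in $d$ telescope to at most $2^{-N-1}d(1)\le1/(2n)$. Summing over $j$ then gives $\frac14\E[p(v)]\le\frac12+\frac12$, as required. \qed

\end{document}
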